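\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{notation*}{Notation}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Ra}{\mathcal R}
\newcommand{\FFF}{\operatorname{F}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\gfin}{G_{\textit{fin}}}
\newcommand{\nfin}{N_{\textit{fin}}}

\title[Counting in subgroups of Houghton groups]
{A counting proof of the finiteness properties of subgroups of Houghton
groups of full Hirsch length}
\author{Claude}
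\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cox, Kropholler and Martino extended a theorem of K.S.\ Brown by showing
that, for $n\ge2$, a subgroup of full Hirsch length in the Houghton group
$H_n$ is of type $\FFF_{n-1}$, has \textbf{max-n}, and fails to be of type
$\FP_n$ unless $n=2$ and it is finite-by-$\Z$. We give a short proof that
treats all $n\ge2$ together.

No structure theory for the subgroup is needed. Its place is taken by an
elementary estimate for the orders of certain finite subgroups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Brown \cite[\S5]{Brown} showed that Houghton's group $H_n$ is of type
$\FFF_{n-1}$ and not of type $\FP_n$. Cox, Kropholler and Martino \cite{CKM}
discovered that, for $n\ge3$, this behaviour is inherited by every subgroup of
full Hirsch length. Our purpose is to prove their theorem by running Brown's
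argument directly on the subgroup. What makes this possible is that the
connectivity required in that argument can be obtained by counting.

\begin{notation*}
We take $0\in\N$, and groups act on the right. The standard basis of $\Z^n$ is
$e_1,\dots,e_n$. We put $e_I=\sum_{i\in I}e_i$ for $I\subseteq\{1,\dots,n\}$,
and $|v|=v_1+\dots+v_n$ for $v\in\N^n$.
\end{notation*}

Let $\Ra_n=\{1,\dots,n\}\times\N$, a union of $n$ \emph{rays}. The group $H_n$
of \cite{Houghton} is formed by the permutations $g$ of $\Ra_n$ that have a
\emph{translation vector} $t(g)\in\Z^n$, meaning that
\begin{equation}\label{eq:translate}
(j,\ell)g=(j,\ell+t_j(g))
\end{equation}
for all but finitely many points $(j,\ell)$. The homomorphism $t$ maps $H_n$
onto the lattice of vectors with coordinate sum zero. For $G\le H_n$, the
kernel of $t|_G$ is the locally finite group $\gfin$ of finitely supported
elements of $G$. So the Hirsch length of $G$ is the rank of $t(G)$, and $G$
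has \emph{full Hirsch length} when this rank is $n-1$. As usual,
\textbf{max-n} means that every ascending chain of normal subgroups
terminates.

\begin{restatable*}[Cox--Kropholler--Martino]{theorem}{main}\label{main}
Suppose that $n\ge2$ and that $G\le H_n$ has full Hirsch length. Then $G$ has
\textbf{max-n} and is of type $\FFF_{n-1}$. In addition:
\begin{enumerate}[(i)]
\item for $n\ge3$, the group $G$ is not of type $\FP_n$;
\item for $n=2$, the group $G$ is either finite-by-$\Z$, and hence of type
$\FP_\infty$, or not of type $\FP_2$.
\end{enumerate}
\end{restatable*}

The proof in \cite{CKM} first describes $G$, for $n\ge3$ and up to
commensurability, as a generalised wreath product. This involves block systems
and an intransitive form of the Jordan--Wielandt theorem. Type $\FFF_{n-1}$ is
then derived from the BNSR invariants of $H_n$ \cite{Zaremsky}, Meinert's
inequality and a theorem on graph-wreath products \cite{KM}. A separate
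argument with subdirect products gives \textbf{max-n} and the case $n=2$, and
the failure of $\FP_n$ comes from a theorem of Leary and Nucinkis \cite{LN}.

We use none of these results, and we do not assume Brown's theorem on $H_n$.
Given a normal subgroup $N$ of $G$, we cut each ray off at a finite length and
count the elements of $N$ supported on what remains. The rays are then
lengthened, a fixed number of points at a time, and $c_m(N)$ denotes the
factor by which the count grows at the $m$th step (see
Definition~\ref{def:c}). All parts of Theorem~\ref{main} rest on the
following estimate.

\begin{restatable*}{theorem}{growth}\label{growth}
Let $n\ge2$, let $G\le H_n$ have full Hirsch length and let $N$ be normal in
$G$. There are $C>0$ and $s\in\N$ such that $c_m(N)\sim Cm^s$ as $m\to\infty$.
In particular, $c_{m-k}(N)/c_m(N)\to1$ for each fixed $k$.
\end{restatable*}

The geometric framework is not new. The strategy is Brown's, and our complex
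is a version for $G$ of the cube complex that Lee \cite{Lee} extracted from
Brown's poset. We realise it inside a product of graphs; for actions of
Houghton groups on products of trees, see Button \cite{Button}.
Lemma~\ref{connectivity} is a coloured variant of Barmak's theorem on conic
complexes \cite{Barmak}, and its proof is the nerve argument used there and,
for chessboard complexes, in \cite{BLVZ}. What we add is Theorem~\ref{growth}
and its application to normal subgroups and to descending links.

\begin{remark*}
The structure theorem of \cite{CKM} is of independent interest, and our
argument does not recover it.
\end{remark*}

\noindent\textit{Organisation}. Section~\ref{sec:prelim} states the three
standard topological results that we quote. Theorem~\ref{growth} is proved in
Section~\ref{sec:count}, and \textbf{max-n} follows in Section~\ref{sec:maxn}.
Section~\ref{sec:coloured} gives a connectivity criterion, which
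Section~\ref{sec:complex} applies to a cube complex for $G$.
Section~\ref{sec:main} completes the proof.

\section{Preliminaries}\label{sec:prelim}

Homology is taken with integer coefficients. A space is $(-1)$-connected if it
is non-empty, and being $k$-connected is no condition when $k<-1$.

\begin{theorem}[Brown's criterion {\cite[Theorems 2.2 and 3.2]{Brown}}]
\label{brown}
Let a group $G$ act on a contractible CW complex $X$, permuting the cells with
finite stabilisers. Let $X_0\subseteq X_1\subseteq\cdots$ be invariant
subcomplexes with union $X$, each having finitely many orbits of cells, and
let $k\ge1$.
\begin{enumerate}[(i)]
\item If $X_m$ is $(k-1)$-connected for all large $m$, then $G$ is of type
$\FFF_k$.
\item If $G$ is of type $\FP_k$, then for each $m$ there is an $m'\ge m$ such
that the map $\widetilde\Ho_{k-1}(X_m)\to\widetilde\Ho_{k-1}(X_{m'})$ is zero.
\end{enumerate}
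\end{theorem}

A \emph{height function} on a cube complex $X$ is a real function that is
affine on cubes, is non-constant on edges and takes vertices into $\N$. Each
cube then has a unique top vertex and a unique bottom vertex. We write $X_m$
for the union of the cubes whose top vertex has height at most $m$. The
\emph{descending link} $\Lambda(x)$ of a vertex $x$ is the part of its link
formed by the cubes with top vertex $x$. These cubes make up a cone with apex
$x$, whose base, the union of their faces not containing $x$, is a copy of
$\Lambda(x)$. This gives the Morse lemma in the following form.

\begin{lemma}[Bestvina--Brady {\cite[\S2]{BB}}]\label{morse}
The complex $X_{m+1}$ is obtained from $X_m$ by coning off a copy of
$\Lambda(x)$ for each vertex $x$ of height $m+1$. Hence
\[
\Ho_k(X_{m+1},X_m)\cong\bigoplus\nolimits_x\widetilde\Ho_{k-1}(\Lambda(x)),
\]
and if all these links are $(k-1)$-connected then the pair $(X_{m+1},X_m)$ is
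$k$-connected.
\end{lemma}

\begin{lemma}[Nerve lemma {\cite[Theorem 10.6]{Bjorner}}]\label{nerve}
Let a finite simplicial complex $\Lambda$ be covered by finitely many
subcomplexes. Suppose that, for all $k\ge1$, every non-empty intersection of
$k$ of them is $(r-k+1)$-connected. Then $\Lambda$ is $r$-connected if and
only if the nerve of the cover is $r$-connected.
\end{lemma}

\section{Counting in subgroups of full Hirsch length}\label{sec:count}

From now on $n\ge2$, and $G\le H_n$ has full Hirsch length.

\begin{notation}\label{setup}
Since $t(G)$ has finite index in $t(H_n)$, we can fix an integer $d\ge1$ and
elements $g_{ij}\in G$, for $i\ne j$, with
\[
t(g_{ij})=d(e_j-e_i).
\]
Fix $L\in\N$ so that all the $g_{ij}$ satisfy \eqref{eq:translate} at every
point whose second coordinate is at least $L$. For $v\in\N^n$ put
\[
F_v=\{(j,\ell)\in\Ra_n : \ell<L+dv_j\}.
\]
For $N\le G$ and $E\subseteq\Ra_n$, let $N(E)$ be the group of elements of $N$
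that fix every point outside $E$. We abbreviate $N(F_v)$ to $N_v$.
\end{notation}

The groups $N_v$ are finite and their union is $\nfin$. Note also that
$N(E)\cap N(E')=N(E\cap E')$.

\begin{lemma}\label{transitive}
If $u,v\in\N^n$ and $|u|=|v|$, then some $g\in G$ satisfies
\[
(j,L+du_j+\ell)g=(j,L+dv_j+\ell)\quad\text{for all $j$ and all $\ell\in\N$.}
\]
In particular $F_ug=F_v$, and $g^{-1}N_ug=N_v$ whenever $N$ is normal in $G$.
\end{lemma}

\begin{proof}
If $v=u-e_i+e_j$, take $g=g_{ij}$. In general $v$ can be reached from $u$ by
steps of this kind within $\N^n$.
\end{proof}

\begin{definition}\label{def:c}
For $N$ normal in $G$ and $m\ge1$, let
\[
c_m(N)=|N_v:N_{v-e_j}|,\quad\text{where $|v|=m$ and $v_j\ge1$.}
\]
By Lemma~\ref{transitive}, this positive integer depends on neither $v$ nor
$j$.
\end{definition}

For example, if $N=G=H_n$ and $d=1$, then $N_v$ is the symmetric group on
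$F_v$ and $c_m(N)=nL+m$.

\growth

\begin{proof}
The set $F_{me_1+e_2}$ is obtained from $F_{me_1}$ by adding the points
$p_i=(2,L+i-1)$ for $1\le i\le d$. Adding them one at a time and using the
orbit--stabiliser theorem, we find that
\[
c_{m+1}(N)=\prod_{i=1}^d
\bigl|\,p_i\,N(F_{me_1}\cup\{p_1,\dots,p_i\})\,\bigr|.
\]
Fix $i$, and put
\[
E_m=F_{me_1}\cup\{p_1,\dots,p_i\},\qquad \Omega_m=p_iN(E_m),\qquad
\Omega=\bigcup\nolimits_m\Omega_m.
\]
The orbits $\Omega_m$ form an ascending chain, so $|\Omega_m|$ is eventually
constant if $\Omega$ is finite. It therefore suffices to show that if $\Omega$
is infinite then $|\Omega_m|/m$ has a positive finite limit.

Let $g=g_{21}$. Outside $F_0$ it moves the first ray outwards by $d$, moves
the second inwards by $d$ and fixes the others. So every point outside
$E_{m+1}$ is the image under $g$ of a point outside $E_m$. That is,
$E_mg\subseteq E_{m+1}$, and as $N$ is normal we have
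\begin{equation}\label{eq:shift}
N(E_m)\,g\subseteq g\,N(E_{m+1}).
\end{equation}

Let $T=\{(1,\ell):\ell\ge L\}$, whose points we identify with their second
coordinates. Since $\Omega\subseteq T\cup E_0$, the set $\Omega\cap T$ is
infinite, and so it contains two points that are congruent modulo $d$. These
have the form $q$ and $qg^r$ with $r\ge1$. Suppose that $\Omega\cap T$ meets
exactly $k$ residue classes modulo $dr$, and pick points
$q_1,\dots,q_k\in\Omega\cap T$, one in each. Choose $m_0$ so that
$\Omega_{m_0}$ contains $q$, $qg^r$ and $q_1,\dots,q_k$. For $m\ge m_0$,
\eqref{eq:shift} gives
\[
\Omega_mg^r=qN(E_m)g^r\subseteq qg^rN(E_{m+r})=\Omega_{m+r}.
\]
Hence $\Omega_m$ contains the distinct points $q_ag^{rb}$ for $1\le a\le k$
and $0\le b\le(m-m_0)/r$. On the other hand, $\Omega_m\cap T$ lies in an
interval of $dm$ points and in $k$ residue classes modulo $dr$. Therefore
\[
k(m-m_0)/r\le|\Omega_m|\le k\lceil m/r\rceil+|E_0|,
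\]
and $|\Omega_m|/m\to k/r$.
\end{proof}

\section{The ascending chain condition on normal subgroups}\label{sec:maxn}

\begin{proposition}\label{maxn}
The group $G$ has \textbf{max-n}.
\end{proposition}

\begin{proof}
It is enough to show that each normal subgroup $N$ is the normal closure of a
finite set, since this can be applied to the union of an ascending chain. As
$N/\nfin$ embeds in $\Z^n$, we need only show it for $\nfin$.

Write $c_m=c_m(N)$. Let $M_m$ be the normal closure in $G$ of $N_v$, where
$|v|=m$; by Lemma~\ref{transitive} the choice of $v$ is immaterial. The $M_m$
form an ascending chain with union $\nfin$. By Theorem~\ref{growth},
$c_{m-1}>c_m/2$ for all large $m$. For such an $m\ge2$, choose $v$ with
$|v|=m$ and $v_1,v_2\ge1$, and put $A=N_{v-e_1}$ and $B=N_{v-e_2}$. Then
$A\cap B=N_{v-e_1-e_2}$, so
\[
|AB|=|A|\,|B:A\cap B|=|A|\,c_{m-1}>\tfrac12|A|\,c_m=\tfrac12|N_v|.
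\]
By Lagrange's theorem $A$ and $B$ generate $N_v$, whence $M_m=M_{m-1}$. Thus
$\nfin=M_m$ for some $m$, and this is the normal closure of a finite group.
\end{proof}

\section{Connectivity of coloured complexes}\label{sec:coloured}

In what follows the empty set counts as a simplex. A vertex $y$
\emph{extends} a simplex $\sigma$ if $y\notin\sigma$ and $\sigma\cup\{y\}$ is
a simplex.

\begin{definition}
An \emph{$n$-coloured complex} is a finite simplicial complex whose vertices
are given colours in $\{1,\dots,n\}$, no two vertices of a simplex having the
same colour. It is \emph{$r$-extendable} if, for each colour $j$ and each
family of at most $r$ simplices that miss the colour $j$, some vertex of
colour $j$ extends every member of the family.
\end{definition}

\begin{lemma}\label{connectivity}
For every $n\ge1$, an $n!$-extendable $n$-coloured complex $\Lambda$ is
$(n-2)$-connected.
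\end{lemma}

\begin{proof}
We use induction on $n$. The empty simplex can be extended, so $\Lambda$ is
non-empty, and this settles $n=1$.

Let $n\ge2$. Every simplex contains, or is extended by, a vertex of colour
$n$. So the closed stars of these vertices cover $\Lambda$, and each star is
contractible. Take distinct vertices $y_1,\dots,y_k$ of colour $n$, where
$2\le k\le n$. The intersection $\Lambda'$ of their stars consists of the
simplices extended by every $y_i$, and it is $(n-1)$-coloured. Given at most
$(n-1)!$ simplices $\sigma$ of $\Lambda'$ that miss a colour $j<n$, there are
at most $n!$ simplices $\sigma\cup\{y_i\}$. A vertex of colour $j$ extending
all of these in $\Lambda$ extends each $\sigma$ in $\Lambda'$. Thus $\Lambda'$
is $(n-1)!$-extendable. By induction it is $(n-3)$-connected, and in
particular non-empty.

It follows that the hypothesis of Lemma~\ref{nerve} holds with $r=n-2$, being
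vacuous for $k>n$. It also follows that any set of at most $n$ vertices of the
nerve spans a simplex, so the nerve is $(n-2)$-connected. Hence so is
$\Lambda$.
\end{proof}

\section{The cube complex}\label{sec:complex}

The subgroup $G\cap t^{-1}(d\Z^n)$ has finite index in $G$ and contains
$\gfin$ and all the $g_{ij}$. Replacing $G$ by it affects neither the choices
in Notation~\ref{setup} nor the properties $\FFF_{n-1}$ and $\FP_n$. In this
section we therefore assume that
\begin{equation}\label{eq:lattice}
t(G)\subseteq d\Z^n.
\end{equation}

\subsection*{Construction}

Let $\Gamma$ be the directed graph whose vertices are the sequences
$(p_0,p_1,\dots)$ of distinct points of $\Ra_n$, with an edge from
$(p_0,p_1,\dots)$ to $(p_d,p_{d+1},\dots)$. It has no loops or multiple edges,
and exactly one edge leaves each vertex. The group $G$ acts on $\Gamma$, and
so diagonally on the cube complex $\Gamma^n$.

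For $v\in\N^n$, let $x_v$ be the vertex of $\Gamma^n$ whose $j$th coordinate
is the sequence
\[
\bigl((j,L+dv_j),\ (j,L+dv_j+1),\ (j,L+dv_j+2),\ \dots\bigr).
\]
These vertices span a product of $n$ directed paths, which is an orthant
$O\cong[0,\infty)^n$. Define
\[
X=\bigcup_{g\in G}Og\subseteq\Gamma^n.
\]
This is an $n$-dimensional cube complex, and we give it the CW topology.

The $n$ sequences that make up $x_vg$ together omit exactly $|F_vg|=nL+d|v|$
points of $\Ra_n$. We may therefore define the height of $x_vg$ to be $|v|$.
Height is $G$-invariant and increases by $1$ along each directed edge, so it
extends to a height function on $X$.

Each $X_m$ is the union of the translates of the finite complex $O\cap X_m$,
so it has finitely many orbits of cubes. The stabiliser of $x_v$ is the finite
group $G_v=G(F_v)$, and so all cube stabilisers are finite. By
Lemma~\ref{transitive}, $G$ is transitive on the vertices of each height.

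\begin{lemma}\label{contractible}
The complex $X$ is contractible.
\end{lemma}

\begin{proof}
For real $s\ge0$, let $\phi_s$ move each coordinate of a point of $\Gamma^n$ a
distance $s$ forwards along the directed edges of $\Gamma$. This is a homotopy
starting at the identity. It commutes with $G$ and acts on $O$ as translation
by $(s,\dots,s)$, so it carries $X$ into itself.

Let $g\in G$, and use \eqref{eq:lattice} to write $t(g)=dw$ with $w\in\Z^n$.
Then $x_vg=x_{v+w}$ once all coordinates of $v$ are large. Hence
$\phi_s(Og)=\phi_s(O)g\subseteq O$ for all large $s$. A map from a sphere to
$X$ has image in finitely many translates of $O$. It is therefore homotopic to
a map into $O$, and so to a constant. Whitehead's theorem finishes the proof.
\end{proof}

\subsection*{Descending links}

\begin{proposition}\label{links}
For all large $m$, the descending link $\Lambda$ of a vertex of height $m$ is
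$(n-2)$-connected. If $\gfin$ is infinite then, for all large $m$, we also
have $\Ho_{n-1}(\Lambda)\ne0$.
\end{proposition}

\begin{proof}
Write $c_m=c_m(G)$ and let $m\ge n$. By transitivity we may take the vertex to
be $x_v$, with $|v|=m$ and every $v_j\ge1$.

Colour each edge of $\Gamma^n$ by the coordinate that varies along it. The
group $G$ preserves colours. A cube with top vertex $x_v$ is determined by its
edges at $x_v$, and these have distinct colours. So $\Lambda$ is a simplicial
complex in which no simplex repeats a colour. For $I\subseteq\{1,\dots,n\}$,
let $\sigma_I$ be the simplex given by the cube of $O$ with bottom vertex
$x_{v-e_I}$ and top vertex $x_v$.

Only one edge leaves each vertex of $\Gamma$, so a cube is also determined by
its bottom vertex and its set of colours. Any simplex of $\Lambda$ with colour
set $I$ comes from a cube whose bottom vertex has height $m-|I|$. An element
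of $G$ taking that vertex to $x_{v-e_I}$ takes the cube to the cube of
$\sigma_I$, and hence fixes $x_v$. Therefore \emph{$G_v$ is transitive on the
simplices with colour set $I$, and the stabiliser of $\sigma_I$ is
$G_{v-e_I}$.}

In particular $\Lambda$ is an $n$-coloured complex with
$|G_v:G_{v-e_j}|=c_m$ vertices of each colour $j$. If $j\notin I$, then every
vertex in the $G_{v-e_I}$-orbit of $\sigma_{\{j\}}$ extends $\sigma_I$, and
this orbit has size
\[
|G_{v-e_I}:G_{v-e_I}\cap G_{v-e_j}|=|G_{v-e_I}:G_{v-e_I-e_j}|=c_{m-|I|}.
\]
So a simplex with $k$ vertices that misses the colour $j$ is extended by all
but at most $c_m-c_{m-k}$ of the vertices of colour $j$. By
Theorem~\ref{growth}, for all large $m$ we have
\[
n!\,(c_m-c_{m-k})<c_m/2\qquad(0\le k<n).
\]
For these $m$ we conclude:
\begin{itemize}
\item[$(*)$] any family of at most $n!$ simplices missing the colour $j$ is
extended simultaneously by more than $c_m/2$ vertices of colour $j$.
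\end{itemize}
Lemma~\ref{connectivity} now shows that $\Lambda$ is $(n-2)$-connected.

Suppose that $\gfin$ is infinite. Then the orders of the groups $G_u$ are
unbounded, so $c_m\ge2$ infinitely often. By Theorem~\ref{growth} the integers
$c_m$ are eventually constant or tend to infinity. Hence $c_m\ge2$ for all
large $m$, and $(*)$ then supplies at least two vertices. For $j=1,\dots,n$ in
turn, choose two vertices of colour $j$ that extend all $2^{j-1}\le n!$
simplices obtained by taking one vertex from each earlier pair. The join of
the $n$ pairs is an $(n-1)$-sphere in $\Lambda$. Its fundamental cycle is not
a boundary, because $\Lambda$ has dimension $n-1$.
\end{proof}

\begin{remark*}
The proof identifies $\Lambda$ with the coset complex, as studied by Abels and
Holz \cite{AH}, of the subgroups $G_{v-e_j}$ of $G_v$. For $G=H_n$ and $d=1$
it is a chessboard complex, as in Brown's original argument.
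\end{remark*}

\section{Proving the Main Theorem}\label{sec:main}

It remains to see that $\gfin$ can be finite only when $n=2$. As in
\cite[\S4]{CKM}, we produce finitary elements by taking commutators of
translations that share a ray.

\begin{lemma}\label{infinite}
If $n\ge3$, then $\gfin$ is infinite.
\end{lemma}

\begin{proof}
Let $a=g_{21}$ and $b=g_{31}$, and let $p=(2,\ell)$ with $\ell\ge L$. Since
$pa^{-k}=(2,\ell+dk)$ for $k\ge0$, the $\langle a\rangle$-orbit of $p$ is
infinite. So we can choose $k>\ell$ with $pa^k\notin F_0$. This point is not
fixed by $a$, so it lies on the first or second ray. It is not on the second,
for then $p=(pa^k)a^{-k}$ would have second coordinate at least $dk>\ell$.
Hence $b$ moves $pa^k$. As $b$ fixes $p$, the element $b^{-1}a^kba^{-k}$ of
$\gfin$ moves $p$. Thus $\gfin$ moves infinitely many points, which a finite
group of finitely supported permutations cannot do.
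\end{proof}

\main

\begin{proof}
Proposition~\ref{maxn} gives \textbf{max-n}. If $\gfin$ is finite, then $n=2$
by Lemma~\ref{infinite}. In that case $G$ is finite-by-$\Z$, hence virtually
cyclic, and so of types $\FFF_1$ and $\FP_\infty$.

Now let $\gfin$ be infinite. We must show that $G$ is of type $\FFF_{n-1}$ and
not of type $\FP_n$. For this we may assume \eqref{eq:lattice}, and then
Theorem~\ref{brown} applies to the complex $X$ of Section~\ref{sec:complex}
and its subcomplexes $X_m$. By Lemma~\ref{morse} and Proposition~\ref{links},
there is an $m_0$ such that, for all $m\ge m_0$, the pair $(X_{m+1},X_m)$ is
$(n-1)$-connected and $\Ho_n(X_{m+1},X_m)\ne0$.

Let $m\ge m_0$. The pair $(X,X_m)$ is $(n-1)$-connected and $X$ is
contractible, so $X_m$ is $(n-2)$-connected. By Theorem~\ref{brown}(i), $G$ is
of type $\FFF_{n-1}$.

Since $X$ has dimension $n$, the group $\Ho_n(X_m)$ embeds in $\Ho_n(X)=0$ for
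every $m$. For $m\ge m_0$ we therefore have an exact sequence
\[
0\to\Ho_n(X_{m+1},X_m)\to\Ho_{n-1}(X_m)\to\Ho_{n-1}(X_{m+1})\to0.
\]
So the groups $\Ho_{n-1}(X_m)$ with $m\ge m_0$ are all non-zero, and the maps
between them are all surjective. None of these maps is zero, and by
Theorem~\ref{brown}(ii) $G$ is not of type $\FP_n$.
\end{proof}

\end{document}
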